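\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp stability of periodic waves]{Sharp stability of all periodic traveling waves for the Intermediate Long Wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every nonconstant periodic traveling wave of the Intermediate Long Wave equation belongs, up to symmetries, to the known elliptic family, and that it is orbitally stable in $H^s$, under perturbations of any multiple of its period, if and only if $s>-1/2$. In this range the distance to the orbit stays below a constant multiple of its initial value. Spectral stability on the line follows for all amplitudes and depths.
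\end{abstract}

\section{Introduction}

Traveling waves are the simplest solutions of a dispersive equation in which neither the nonlinearity nor the dispersion prevails, and their stability decides whether they can be observed. For the Korteweg-de Vries equation (KdV henceforth), the stability of solitary waves goes back to Benjamin \cite{Be} and Bona \cite{Bo}, and that of cnoidal waves to Angulo, Bona and Scialom \cite{ABS}. These proofs exhibit the wave as a constrained minimizer of the energy. In general a periodic wave loses this property when \emph{subharmonic} perturbations, whose period is a multiple of its own, are admitted. For the KdV and the defocusing cubic Schr\"odinger equations this obstacle was overcome by means of higher conservation laws, see Deconinck and Kapitula \cite{DK} and Gallay and Pelinovsky \cite{GP}.

Among non-local models, the best understood is the Benjamin-Ono equation (BO henceforth). Its periodic waves were classified by Amick and Toland \cite{AT}, and their stability in the energy space was proved by Angulo and Natali \cite{AN}. G\'erard, Kappeler and Topalov \cite{GKT} used Birkhoff coordinates to obtain orbital stability at regularities down to $s>-1/2$. Recently, Chen, Grant and Pelinovsky \cite{CGP} found a Lyapunov functional for subharmonic perturbations in $H^1$.

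This paper concerns the Intermediate Long Wave equation (ILW henceforth),
\begin{equation}\label{ILW}
u_t+2uu_x-(\M u)_x=0,\qquad \M=D\coth(\delta D)-\frac1\delta,\qquad D=-i\partial_x,
\end{equation}
where $u$ is real and $\delta>0$ is the depth. It is invariant under translations and under the Galilean transformation $u(x,t)\mapsto u(x+2\gamma t,t)-\gamma$. A traveling wave $u=\varphi(x-ct)$ satisfies
\begin{equation}\label{trav}
\M\varphi+c\varphi-\varphi^2=\text{constant}.
\end{equation}
The works of Nakamura and Matsuno \cite{NM} and Parker \cite{Pa} provide the mean zero solutions
\begin{equation}\label{wave}
\varphi_{L,b}(x)=2\kappa\sum_{n=1}^\infty\frac{\sinh(n\kappa\delta)}{\sinh(n\kappa b)}\cos(n\kappa x),\qquad \kappa=\frac{2\pi}L,\quad L>0,\quad b>\delta .
\end{equation}
Two notions of stability will be considered. The first one is the orbital stability in $H^s(\R/NL\Z)$, $N\in\mathbb N$, which is measured by
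\begin{equation}\label{dist}
d_s(u)=\inf_{r\in\R}\|u-\varphi(\cdot+r)\|_{H^s(\R/NL\Z)}.
\end{equation}
The second one refers to the linearization of (\ref{ILW}) in the moving frame,
\begin{equation}\label{lin}
v_t=\partial_x\mathcal Lv,\qquad \mathcal L=\M+c-2\varphi .
\end{equation}

\begin{defi}
The wave $\varphi$ is spectrally stable in a space $X$ if the spectrum of $\partial_x\mathcal L$ in $X$ lies on the imaginary axis.
\end{defi}

The closest work to ours is that of Angulo, Cardoso and Natali \cite{ACN}. For $N=1$ they obtained the orbital stability of (\ref{wave}) in $H^{1/2}$ when $c\ne0$, and its spectral stability when $c>0$. Some of the inequalities needed there are checked numerically for fixed $L$ and $\delta$. Other proofs, again for $N=1$ and $s=1/2$, were given by Alves, Natali and Pastor \cite{ANP} and by Andrade and Pastor \cite{AP}. On the line, modulational stability is known for waves of small amplitude, see Hur and Johnson \cite{HJ} and Maspero and Radakovic \cite{MR}. The uniqueness of the solitary waves is due to Albert and Toland \cite{AlT}. To our knowledge, the classification of the periodic waves and their subharmonic orbital stability have remained open.

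We establish the following, with no restriction on $\delta$, $L$, $b$ or $N$ and without numerical input.
\begin{itemize}
\item[(A)] Up to symmetries, (\ref{wave}) lists all nonconstant periodic traveling waves (Theorem \ref{class}).
\item[(B)] If $s>-1/2$ and $d_s(u(0))$ is small, then $\sup_{t\in\R}d_s(u(t))\le Cd_s(u(0))$ (Theorem \ref{main}).
\item[(C)] If $s\le-1/2$, then every one of these waves is orbitally unstable (Theorem \ref{unst}).
\item[(D)] Every one of these waves is spectrally stable in $L^2(\R/NL\Z)$ and in $L^2(\R)$ (Theorem \ref{linear}).
\end{itemize}
The proof of (C) gives norm inflation, including at $s=-1/2$. Ill-posedness was known for $s<-1/2$ by Chapouto et al.\ \cite{CFLOP}, and at $s=-1/2$ for the BO equation \cite{GKT}.

Let us describe the method. We make no use of the spectrum of $\mathcal L$. We work instead with the Lax operator, which originates in Satsuma, Ablowitz and Kodama \cite{SAK}, in the self-adjoint form used by Harrop-Griffiths, Killip and Vi\c san \cite{HKV}. One of its eigenvalues yields a family $\nu(\lambda;u)$ of conserved quantities, analogous to the one used for the BO equation by Killip, Laurens and Vi\c san \cite{KLV}. Integration in $\lambda$ produces a conservation law at each regularity $s>-1/2$, an idea taken from \cite{KVZ} and \cite{KT}. The main new step is to show that the Hessians of the $\nu(\lambda;\cdot)$ at the wave have no common degenerate direction other than $\varphi'$. For this we continue them analytically in $\lambda$ over an elliptic curve. For (A), we read (\ref{trav}) as the statement that a Darboux transformation of a Hill operator is an imaginary translation. Such ``Darboux displacements'' were related to Weierstrass potentials in \cite{FMRS}; here we show that one imaginary displacement forces the operator to have at most one gap.

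Section 2 fixes the notation and section 3 classifies the waves. Section 4 contains the spectral analysis of the Lax operator, and section 5 the construction of the conserved quantities. Orbital stability and instability are treated in section 6, and linear stability in section 7.

\section{Notation}

Let $\T_\ell=\R/\ell\Z$ and $\Lambda=\frac{2\pi}\ell\Z$. We put $\la f,g\ra=\frac1\ell\int_0^\ell\bar fg\,dx$, $\|f\|^2=\la f,f\ra$ and $\hat f(\xi)=\la e^{i\xi x},f\ra$. The norm of $H^s=H^s(\T_\ell)$ is given by $\|f\|_s^2=\sum_{\xi\in\Lambda}(1+|\xi|)^{2s}|\hat f(\xi)|^2$, and $H^s_0$ consists of its real elements with mean zero. We write
$$
\N=D\coth(\delta D)=\M+\delta^{-1},\qquad S=e^{-2\delta D}.
$$
Thus $S$ is a positive operator, and $Sf(x)=f(x+2i\delta)$ for $f$ holomorphic in the corresponding strip. Constants may depend on $\delta$, $\ell$, $s$ and the wave.

Given $L,b>0$, let $\vartheta(y)=\theta_1(\pi y/L)$ be the odd Jacobi theta function with nome $e^{-\kappa b}$, and let $Z=\vartheta'/\vartheta$ (see \cite{WW}). The function $\vartheta$ is entire and real on $\R$, its zeros are simple and form the lattice $L\Z+2ib\Z$, and
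\begin{equation}\label{theta}
\vartheta(y+L)=-\vartheta(y),\qquad \vartheta(y+2ib)=-e^{-i\kappa(y+ib)}\vartheta(y).
\end{equation}
Up to an additive constant, $-Z'$ is the Weierstrass function $\wp$ of this lattice. Moreover,
\begin{equation}\label{Zser}
Z(x+ib)=-\frac{i\kappa}2+\kappa\sum_{n=1}^\infty\frac{\sin(n\kappa x)}{\sinh(n\kappa b)},\qquad |\Im x|<b.
\end{equation}

\section{Existence and Uniqueness of Periodic Waves}

For $b>\delta$ we set $y=x+i(b-\delta)$. By (\ref{Zser}),
\begin{equation}\label{waveZ}
\varphi_{L,b}=i\,[Z(y)-Z(y+2i\delta)],\qquad \N\varphi_{L,b}=Z'(y)+Z'(y+2i\delta).
\end{equation}
The elliptic function $(\varphi_{L,b}+iZ(2i\delta))^2-\N\varphi_{L,b}$ has no poles. So $\varphi_{L,b}$ solves (\ref{trav}) with $c=\delta^{-1}-2iZ(2i\delta)$. These are exactly the waves of \cite{ACN}, whose elliptic modulus $k$ is determined by $b=LK(k')/(2K(k))$.

\begin{teo}\label{class}
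Let $\varphi\in L^2_{loc}(\R)$ be a real, periodic and nonconstant solution of (\ref{trav}). Then $\varphi=\gamma+\varphi_{L,b}(\cdot+r)$ for some $L>0$, $b>\delta$ and $\gamma,r\in\R$.
\end{teo}

Let $\ell$ be a period of $\varphi$. Since $\varphi^2\in L^1$, equation (\ref{trav}) gives $\varphi\in H^s$ for all $s<1/2$. Hence $\varphi\in L^4$, then $\varphi\in H^1$, and finally $\varphi\in C^\infty$. Adding a constant to $\varphi$ we obtain a function $q$ with $\N q=q^2+A$, $A\in\R$. Define
\begin{equation}\label{V}
V=A-\frac D{\sinh(\delta D)}\,q,\qquad H=D^2+V .
\end{equation}
The potential $V$ is real on $\R$, holomorphic for $|\Im x|<\delta$ and smooth up to the boundary, where $V(x\pm i\delta)=A-\N q\mp iq'=-q^2\mp iq'$. In other words,
\begin{equation}\label{darb}
D^2+V(\cdot-i\delta)=(D+q)(D-q),\qquad D^2+V(\cdot+i\delta)=(D-q)(D+q).
\end{equation}

\begin{lema}\label{onegap}
The spectrum of the Hill operator $H$ has at most one open gap.
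\end{lema}

\begin{proof}
Solutions of $Hf=Ef$ extend to the closed strip $|\Im x|\le\delta$. By (\ref{darb}), the formula
$$
(K_Ef)(x+i\delta)=(D-q)\,f(x-i\delta),\qquad x\in\R,
$$
defines a linear map $K_E$ on the two-dimensional space of solutions. It is entire in $E$ and commutes with the translation by $\ell$, and a computation of Wronskians gives $\det K_E=-E$. Suppose that $E$ is real and that $K_Ef=kf$, with $f\ne0$ real on $\R$. Conjugating this relation we get $\bar kf(x-i\delta)=-(D+q)f(x+i\delta)$, and so
\begin{equation}\label{modk}
|k|^2=-E .
\end{equation}
At the bottom of the spectrum and at each edge of an open gap, the Floquet solution is real and unique up to a factor. Hence all these points are nonpositive. Therefore $H$ has a finite number $g$ of open gaps, and we label the edges $E_0<\dots<E_{2g}\le0$. We may assume $g\geq1$.

We recall the Floquet theory of such an operator (see \cite{GH}). The Floquet solutions $f_P$ span a holomorphic family of lines over the affine curve $\mathcal C:\ \varrho^2=\prod_{j}(E-E_j)$, and $f_P(x+\ell)=e^{i\xi(P)\ell}f_P(x)$. Here $d\xi=\prod_{j=1}^g(E-e_j)\,dE/(2\varrho)$, with one $e_j$ inside each open gap. The multivalued function $\xi$ is real exactly on the ovals lying over the spectral bands, and it is a local coordinate along them.

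Thus $K_Ef_P=k(P)f_P$ with $k$ holomorphic on $\mathcal C$, and the two values of $k$ over $E$ have product $-E$. Put $\zeta=ke^{-2\delta\xi}$. The periodic function $\psi=e^{-i\xi x}f_P(x-i\delta)$ satisfies $(D+\xi-q)\psi=\zeta S\psi$, whence
\begin{equation}\label{herg}
\Im\zeta\;\la\psi,S\psi\ra=\Im\xi\;\|\psi\|^2 .
\end{equation}
It follows that $\zeta$ is real on the ovals and is a strictly increasing function of $\xi$ along them. After one turn around a bounded oval, $\xi$ has increased and $k$ has returned to its value, so $\zeta$ has been multiplied by a number in $(0,1)$. Hence $k<0$ on every bounded oval.

Near the point at infinity, a branch of $\xi$ is single valued with a simple pole. By (\ref{herg}) and the monotonicity, $\zeta$ takes each real value at most twice there, so it is meromorphic at infinity by Picard's theorem. Consequently $\Theta=d\log(k^2/E)$ has a pole of order exactly two at infinity. It is odd under the exchange of sheets, and its other poles are simple and lie over $E=0$. Therefore
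$$
\Theta=\frac{F(E)\,dE}{E\varrho},\qquad F\ \text{a polynomial of degree } g+1 .
$$

We now exhibit $2g$ zeros of $F$. On each of the $g$ bounded bands, $-k^2/E$ is positive and equals $1$ at both ends, so Rolle's theorem gives a zero of $F$ inside the band. Over a gap we take the sheet where $\Im\xi>0$. There $-k^2/E=e^{2i\arg k}$ by (\ref{modk}), and $\arg k=\arg\zeta+2\delta\Im\xi$ with $0<\arg\zeta<\pi$. If $k<0$ at both ends of the gap, then $\arg k=\pi$ at both ends and $F$ has a zero inside. This applies to the first $g-1$ gaps, and also to the last one if $k(E_{2g})<0$.

Two cases remain. If $k(E_{2g})=0$, then $E_{2g}=0$. The function $E$ has a double zero at this point of $\mathcal C$, so $F(0)=0$. If $k(E_{2g})>0$, then $\zeta\ge\zeta(E_{2g})>0$ on the half of the unbounded oval along which $\xi$ increases with $E$. On this half, $k^2/E\to+\infty$ both as $E\to0^+$ and as $E\to+\infty$, so $F$ has a zero in $(0,\infty)$. In all cases $2g\le g+1$.
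\end{proof}

\noindent\textbf{Proof of Theorem \ref{class}.} A smooth real periodic potential with no open gap is constant (Borg \cite{Borg}). If it has exactly one open gap, then it is a real translate of $2\wp(x+ib)+\text{constant}$ for a rectangular lattice $L\Z+2ib\Z$ (Hochstadt \cite{Ho}). Since $q$ is not constant, we are in the second case. After a translation, (\ref{Zser}) gives $\hat V(\xi)=-\kappa\xi/\sinh(b\xi)$ for $0\ne\xi\in\kappa\Z$, and $\hat V(\xi)=0$ for $\xi\notin\kappa\Z$. By (\ref{V}), the nonzero modes of $q$ are those of (\ref{wave}), and their decay forces $b>\delta$. \hfill$\square$

\section{Spectral Analysis}

From now on $\varphi=\varphi_{L,b}$ and $\ell=NL$. Let $\Q\subset H^{1/2}$ be the Hilbert space with norm
$$
\|f\|_\Q^2=\sum_{\xi\in\Lambda}\big(1+|\xi|+e^{-2\delta\xi}\big)|\hat f(\xi)|^2,
$$
and let $\Q^*\supset H^{-1/2}$ be its dual. For a smooth real $u$ we consider
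$$
T_u(z,\mu)=D+zS-u-\mu:\ \Q\to\Q^*,\qquad z,\mu\in\C .
$$
For $z=1/(2\delta)$ this is, up to a constant, the Lax operator of \cite{HKV}. If $z\neq0$ it is a Fredholm operator of index zero, and its adjoint is $T_u(\bar z,\bar\mu)$. For $\eta\in\Lambda$ we have
\begin{equation}\label{sym}
e^{-i\eta x}\,T_u(z,\mu)\,e^{i\eta x}=T_u(ze^{-2\delta\eta},\mu-\eta),
\end{equation}
and every $f\in\ker T_u(z,\mu)$ satisfies
\begin{equation}\label{im}
\Im z\;\la f,Sf\ra=\Im\mu\;\|f\|^2 .
\end{equation}

\begin{lema}\label{mult}
Let $u$ be smooth and real, and let $\mathcal K=\ker T_u(z,\mu)$.
\begin{enumerate}
\item[i)] If $z\notin\R$, then $\dim\mathcal K\le1$.
\item[ii)] If $z\in\R\setminus\{0\}$ and $\dim\mathcal K\ge2$, then $\dim\mathcal K=2$ and the forms $\la f,Sf\ra$ and $\|f\|^2$ are not proportional on $\mathcal K$.
\end{enumerate}
\end{lema}

\begin{proof}
For $\lambda\in\C$ consider $\tau\mapsto\mathcal T_\lambda(\tau)=T_u(e^\tau,\lambda+\tau/(2\delta))$. By (\ref{im}), this operator is invertible on the line $\Im\tau=0$ unless $\Im\lambda=0$, and on the line $\Im\tau=\pi$ unless $\Im\lambda=-\pi/(2\delta)$. So for every $\lambda$ the points where it is not invertible are isolated. By the Gohberg-Sigal theorem \cite{GS}, each of them has a finite multiplicity, not smaller than the dimension of the kernel, and the total multiplicity in a small disc is preserved by small perturbations. By (\ref{sym}) these points are periodic modulo $2\delta\Lambda$. Let $n(\lambda)$ be their total multiplicity in the cylinder $\{0<\Im\tau<\pi\}/2\delta\Lambda$. We claim that $n(\lambda)\le1$.

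If $\Im\lambda\notin\{0,-\pi/(2\delta)\}$, no such point meets the boundary of the cylinder while $u$ is deformed to zero through $tu$, $0\le t\le1$. Hence $n(\lambda)$ is the number of roots of $e^\tau-\tau/(2\delta)=\lambda$ in the strip $0<\Im\tau<\pi$. The left-hand side is univalent there, because its derivative has positive imaginary part (compare \cite{KVW}). For the remaining $\lambda$ the claim follows by perturbation. This proves i) for $\Im z>0$, and the case $\Im z<0$ follows by taking adjoints.

In case ii), $\mu$ is real. Write $z=e^{\tau_0}$ with $\Im\tau_0\in\{0,\pi\}$, and let $m=\dim\mathcal K$. By Rellich's theorem \cite[Chapter VII]{Ka}, $D+e^\tau S-u$ has $m$ analytic eigenvalues $\mu_j(\tau)$ issuing from $\mu$, with independent eigenvectors. They are real for real $\tau-\tau_0$, and the $\mu_j'(\tau_0)$ are the eigenvalues of the compression of $zS$ to $\mathcal K$. The functions $\lambda_j(\tau)=\mu_j(\tau)-\tau/(2\delta)$ have a common value $\lambda_0$ at $\tau_0$, and they are not constant. Consider their images of a small half-disc centered at $\tau_0$ and contained in the strip. If $\lambda_j'(\tau_0)\ne0$, the image contains an upper or a lower half-disc centered at $\lambda_0$, according to the sign of the derivative. If $\lambda'_j(\tau_0)=0$, it contains both. Since $n\le1$, each half can be covered only once. Thus $m=2$ and $\lambda_1'(\tau_0)\lambda_2'(\tau_0)<0$.
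\end{proof}

The wave has explicit eigenfunctions, of the form found by Hermite for the Lam\'e equation \cite{WW}. For $p\in\C$, and with $y=x+i(b-\delta)$ as before, define
$$
\psi_p(x)=\frac{\vartheta(y+ip)}{\vartheta(y)},\qquad
z(p)=\frac{i\vartheta'(0)\,\vartheta(ip-2i\delta)}{\vartheta(2i\delta)\,\vartheta(ip)},\qquad
\mu(p)=i\,[Z(2i\delta)-Z(ip)].
$$
Each $\psi_p$ is $L$-periodic and holomorphic in a neighborhood of the strip $0\le\Im x\le2\delta$. The functions $z$ and $\mu$ are holomorphic, and $z\neq0$, on
$$
Y=\C\setminus\big(\{0,2\delta\}+2b\Z+iL\Z\big).
$$
We write $T(p)=T_\varphi(z(p),\mu(p))$ and $\Gamma=\{p:\Im p\in\frac L2\Z\}$.

\begin{lema}\label{curve}
The following properties hold.
\begin{enumerate}
\item[i)] $T(p)\psi_p=0$ and $T(p)^*=T(\bar p)$ for $p\in Y$.
\item[ii)] $T(p+iL)=T(p)$, $\psi_{p+iL}=-\psi_p$ and $T(p+2b)=e^{-i\kappa x}T(p)e^{i\kappa x}$. Also, $\psi_{p+2b}$ is a nonzero multiple of $e^{-i\kappa x}\psi_p$.
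\item[iii)] As $p\to0$, $z=-1/p+O(1)$ and $\mu-z=O(p)$. At $p=2\delta$, $z$ has a simple zero and $\mu=0$.
\item[iv)] Off $\Gamma$, $z$ is not real. On $\Gamma\cap Y$, $z$ and $\mu$ are real and $\mu'\neq0$.
\item[v)] $\overline{\psi_{\bar p}}\,\psi_p=a_0(p)+a_1(p)\varphi$ on $\R$, where $a_0,a_1$ are entire and $a_1(p)=p+O(p^2)$.
\end{enumerate}
\end{lema}

\begin{proof}
By (\ref{waveZ}),
$$
\frac{(D-\varphi+zS)\psi_p}{\psi_p}=-i\,[Z(y+ip)-Z(y+2i\delta)]+z\,\frac{\vartheta(y+2i\delta+ip)\,\vartheta(y)}{\vartheta(y+2i\delta)\,\vartheta(y+ip)} .
$$
This is an elliptic function of $y$. For $z=z(p)$ its residue at $y=-ip$ vanishes. It then has at most one simple pole, so it equals its value at $y=0$, which is $\mu(p)$. The rest of i), as well as ii) and iii), follows from (\ref{theta}), (\ref{sym}) and the fact that $\vartheta$ is odd and real.

By i) and ii), $z$ and $\mu$ are real on $\Gamma$. In the strip $0<\Im p<L/2$, the function $\Im\mu$ is harmonic and $2b$-periodic. It vanishes on the boundary away from the poles, and it equals $\Im(-1/p)+o(1)$ near $p=0$. Hence it is positive, and by reflection it is negative in the adjacent strips. This implies $\mu'\ne0$ on $\Gamma\cap Y$, and (\ref{im}) completes iv). Finally, $\bar y=y+2i\delta-2ib$ for real $x$, so that
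$$
\overline{\psi_{\bar p}}\,\psi_p=e^{\kappa p}\,\frac{\vartheta(y+ip)\,\vartheta(y+2i\delta-ip)}{\vartheta(y)\,\vartheta(y+2i\delta)} .
$$
This is elliptic in $y$, with at most simple poles located at those of $\varphi$. Comparing residues at $y=0$ we obtain v).
\end{proof}

Now let $w\in H_0^{-1/2}$ satisfy $\la\varphi,w\ra=0$. By v), $\la\psi_{\bar p},w\psi_p\ra=0$ for all $p$. Given $p_0\in\C$, we consider for $p\in Y$ near $p_0$ the problem
\begin{equation}\label{chi}
T(p)\chi=w\psi_p,\qquad \la\psi_{p_0},\chi\ra=0 .
\end{equation}
The operator $(\chi,a)\mapsto(T(p)\chi+a\psi_{\bar p_0},\la\psi_{p_0},\chi\ra)$ from $\Q\times\C$ to $\Q^*\times\C$ has index zero. It is invertible whenever $\dim\ker T(p)=1$, in particular off $\Gamma$, by Lemmas \ref{mult} and \ref{curve}. When its inverse is applied to $(w\psi_p,0)$, pairing with $\psi_{\bar p}$ shows that $a=0$. By the analytic Fredholm theorem, (\ref{chi}) therefore has a meromorphic solution $\chi(p)\in\Q$, with all its poles on $\Gamma$. The solutions attached to different points $p_0$ differ by multiples of $\psi_p$. Hence
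\begin{equation}\label{G}
G_w(p)=\la w\psi_{\bar p},\chi(p)\ra
\end{equation}
is a well defined meromorphic function on $Y$. The main result of this section is the following.

\begin{teo}\label{nondeg}
If $G_w$ has no poles in $Y$, then $w\in\R\varphi'$.
\end{teo}

\begin{proof}
We first show that, for every $p_0\in\C$, the solution of (\ref{chi}) is holomorphic at $p_0$. Off $\Gamma$ this is already known.

\smallskip
\emph{Step 1: $p_0\in\Gamma\cap Y$.} Suppose that $\chi(p_0+t)=t^{-m}f(t)$, with $m\ge1$, $f$ holomorphic and $f(0)\neq0$. Then $f(0)$ lies in $\mathcal K=\ker T(p_0)$ and is orthogonal to $\psi_{p_0}$. By Lemma \ref{mult}, these two functions span $\mathcal K$. For real $t$ and $p=p_0+t$, the operator $T(p)$ is self-adjoint and $\psi_{\bar p}=\pm\psi_p$. So
$$
\la f(t),T(p)f(t)\ra=t^{2m}\la\chi,w\psi_p\ra=\pm t^{2m}\,\overline{G_w(p)}=O(t^2),
$$
which gives $\la f(0),T'(p_0)f(0)\ra=0$. Differentiating $T(p)\psi_p=0$, we also find $\la h,T'(p_0)\psi_{p_0}\ra=0$ for all $h\in\mathcal K$. Thus the Hermitian form of $T'(p_0)=z'S-\mu'$ vanishes on $\mathcal K$. Since $\mu'\ne0$, this contradicts Lemma \ref{mult} ii).

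\smallskip
\emph{Step 2: $p_0\notin Y$.} By Lemma \ref{curve} ii) we may take $p_0\in\{0,2\delta\}$. Step 1 shows that $\chi$ is holomorphic in a punctured disc around $p_0$. As $p\to2\delta$ we have $T(p)\to D-\varphi$, and as $p\to0$ we have $T(p)/z(p)\to S-1$, both in operator norm. In either case the kernel of the limit operator $T_*$ is spanned by $\psi_{p_0}$.

For nonreal $p$ near $p_0$, write $\mu=\rho_1z+\rho_0$ with real $\rho_0,\rho_1$, so that $\rho_1=\Im\mu/\Im z$. These two numbers remain bounded. Indeed, near $2\delta$ the function $\mu$ is real analytic in $z$. Near $0$ the function $\mu-z$ is real analytic in $1/z$ and vanishes at $1/z=0$, which yields $\rho_1=1+O(|z|^{-2})$ and $\rho_0=O(|z|^{-1})$. We have
$$
\la f,T(p)f\ra=\la f,(D-\varphi-\rho_0)f\ra+z\,\la f,(S-\rho_1)f\ra ,
$$
where both brackets on the right are real. Since $(1+|z|)/|\Im z|\le C/|\Im p|$, each of them is at most $C|\Im p|^{-1}|\la f,T(p)f\ra|$ in modulus. Using $|\xi|\le\xi+\delta^{-1}e^{-2\delta\xi}$ we deduce
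\begin{equation}\label{gard}
\|f\|_\Q^2\le C\|f\|^2+C|\Im p|^{-1}|\la f,T(p)f\ra| .
\end{equation}
We claim that, for nonreal $p$ close to $p_0$,
\begin{equation}\label{res}
\|f\|_\Q\le C|\Im p|^{-1}\|T(p)f\|_{\Q^*}\qquad\text{whenever } \la\psi_{p_0},f\ra=0 .
\end{equation}
Otherwise there are $p_n\to p_0$ and $f_n\perp\psi_{p_0}$ with $\|f_n\|_\Q=1$ and $\|T(p_n)f_n\|_{\Q^*}=o(|\Im p_n|)$. By (\ref{gard}) and the compactness of $\Q\subset L^2$, a weak limit of $f_n$ is a nonzero element of $\ker T_*$ orthogonal to $\psi_{p_0}$. This is impossible.

Write $\chi(p_0+t)=\sum_{n\in\Z}\chi_nt^n$. On the circle $|t|=r$ we have $|t^2-r^2|=2r|\Im t|$, so (\ref{res}) gives $(t^2-r^2)\chi=O(r)$ there. Taking the coefficient of $t^n$, we get $\chi_{n-2}-r^2\chi_n=O(r^{1-n})$. Letting $r\to0$ shows that $\chi_n=0$ for $n\le-2$. Finally, $\chi_{-1}$ lies in $\ker T_*$ and is orthogonal to $\psi_{p_0}$, so it vanishes too.

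For $p_0=0$ the same argument gives $\chi_0=0$. Since $z=-1/p+O(1)$, equation (\ref{chi}) then yields
\begin{equation}\label{first}
\chi(p)=p\chi_1+O(p^2),\qquad (1-S)\chi_1=w .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} We use the uniqueness argument which is customary for Baker-Akhiezer functions. Elements of $\Q$ are holomorphic in the strip $0<\Im x<\delta$, and evaluation at a point of this strip is continuous on $\Q$. Take two such points $x_1\not\equiv x_2\pmod L$, with corresponding values $y_1,y_2$, and put
$$
\Phi(p)=\frac{\chi(p)(x_1)}{\psi_p(x_1)}-\frac{\chi(p)(x_2)}{\psi_p(x_2)} .
$$
This expression does not change when a multiple of $\psi_p$ is added to $\chi$. Hence $\Phi$ is meromorphic on $\C$, and it is elliptic by Lemma \ref{curve} ii). It has at most simple poles, at $ip=-y_1$ and $ip=-y_2$ modulo the lattice, and $\Phi(0)=0$. Therefore
$$
\Phi(p)=\alpha\,[Z(y_1+ip)-Z(y_1)-Z(y_2+ip)+Z(y_2)] .
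$$
The constant $\alpha$ is determined by the residue at $ip=-y_2$, so it does not depend on $x_1$. We fix $x_2$ and differentiate at $p=0$. By (\ref{first}), $\chi_1=i\alpha Z'(y)+\text{constant}$. Applying $1-S$ and using (\ref{waveZ}), we obtain $w=\alpha\varphi'$. As $w$ is real, so is $\alpha$.
\end{proof}

\section{Conserved Quantities}

Fix $s>-1/2$ and $\sigma\in(-1/2,\min\{s,0\})$. We set $\theta=\sigma+1/2$ and
$$
\mathcal B=\{u\in H^\sigma_0:\ \|u\|_\sigma<\|\varphi\|_\sigma+1\}.
$$
For $\lambda\ge1$ we look for $\nu$ and $\psi$, with $\hat\psi(0)=1$, such that
\begin{equation}\label{eig}
\big(D+\lambda(1-S)-u\big)\psi=\nu\psi ,
\end{equation}
that is, $T_u(-\lambda,\nu-\lambda)\psi=0$. Let $R$ be the inverse of $D+\lambda(1-S)$ on the nonzero modes, extended by $R1=0$. Its symbol is
$$
r(\xi)=\frac{\beta(\xi)}{\lambda+\omega(\xi)},\qquad \beta(\xi)=\frac1{1-e^{-2\delta\xi}},\qquad\omega(\xi)=\xi\beta(\xi)>0 .
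$$
We have $|r(\xi)|\le C/(\lambda+|\xi|)$, and $e^{-2\delta\xi}r(\xi)$ is bounded. In particular $R$ maps $H^\sigma$ into $\Q$. Since $H^{(1+\theta)/2}$ acts boundedly on $H^\sigma$ by multiplication, we get
\begin{equation}\label{three}
\begin{gathered}
\|uRg\|_\sigma\le C\lambda^{-\theta/2}\|u\|_\sigma\|g\|_\sigma,\qquad \|Rg\|_\sigma\le C\lambda^{-1}\|g\|_\sigma,\\
|\la1,uRg\ra|\le C\lambda^{-2\theta}\|u\|_\sigma\|g\|_\sigma .
\end{gathered}
\end{equation}
The same bounds hold with $|r|$ in place of $r$. For $u$ with mean zero, $\psi=1+Rg$ solves (\ref{eig}) provided that
\begin{equation}\label{fix}
g=u+uRg+\nu Rg,\qquad \nu=-\la1,uRg\ra .
\end{equation}
By (\ref{three}) there is $c_0>0$ such that (\ref{fix}) is a contraction on the ball $\|g\|_\sigma\le2c_0\lambda^{\theta/2}$, for every complex $u$ with $\|u\|_\sigma\le c_0\lambda^{\theta/2}$. The solution $g$ and the number $\nu=\nu(\lambda;u)$ are analytic in $u$, and $|\nu|\le C\lambda^{-\theta}$. By Cauchy's estimates, the homogeneous parts of $\nu$ satisfy
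\begin{equation}\label{series}
\nu=\sum_{j\ge2}\nu_j,\qquad |\nu_j(\lambda;u)|\le C^j\lambda^{-(j+2)\theta/2}\|u\|_\sigma^j .
\end{equation}
We fix $\lambda_0$ so large that, for $\lambda\ge\lambda_0$, this series converges geometrically on a complex ball containing $\mathcal B$. On $\mathcal B$ the function $\nu(\lambda;\cdot)$ is invariant under translations, and it is real, as one sees by pairing (\ref{eig}) with $\psi$. Differentiating (\ref{eig}), we find
\begin{equation}\label{grad}
\nu'(\lambda;u)w=-\la\psi,w\psi\ra/\|\psi\|^2 .
\end{equation}

\begin{prop}\label{cons}
For $\lambda\ge\lambda_0$, the quantity $\nu(\lambda;u(t))$ is constant along any smooth solution of (\ref{ILW}) as long as it stays in $\mathcal B$.
\end{prop}

\begin{proof}
This reflects the Lax pair of \cite{HKV}, but we give a direct proof. By (\ref{fix}), $\psi$ and $S\psi$ are smooth. Put $z=-\lambda$, $\mu=\nu-\lambda$, $\rho=|\psi|^2$, $J=\Im(\bar\psi\psi')$ and $W=\bar\psi\,S\psi$. Pairing (\ref{eig}) with $D\psi$ and with $D^2\psi$, and taking imaginary parts, we get $\la u,\rho'\ra=\la u,J'\ra=0$. Multiplying (\ref{eig}) by $\bar\psi$ we get
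$$
zW=(u+\mu)\rho-J+\tfrac i2\rho' .
$$
A comparison of Fourier coefficients shows that $W=S\overline W$. Hence $\N(W-\overline W)=-D(W+\overline W)$, which means that $\N\rho'=2\big((u+\mu)\rho-J\big)'$. It follows that $\la u,\N\rho'\ra=2\la u,(u\rho)'\ra=\la u^2,\rho'\ra$. Therefore $\la\rho,(\M u-u^2)_x\ra=0$, and (\ref{grad}) finishes the proof.
\end{proof}

\begin{prop}\label{hess}
Let $p>0$ be small and $\lambda=-z(p)$. Then, for $w\in H^\sigma_0$,
$$
\nu'(\lambda;\varphi)w=-\frac{a_1(p)}{a_0(p)}\la\varphi,w\ra ,\qquad a_0(p)=\|\psi_p\|^2,\qquad a_1(p)\ne0 .
$$
If $\la\varphi,w\ra=0$, then $\frac12\nu''(\lambda;\varphi)[w,w]=-G_w(p)/a_0(p)$ for all such $p$ outside a discrete set.
\end{prop}

\begin{proof}
Write $\psi_p/\hat\psi_p(0)=1+m$ and $\nu=\mu(p)-z(p)$. By Lemma \ref{curve}, $g=\varphi+(\varphi+\nu)m$ satisfies $m=Rg$ and solves (\ref{fix}) for $u=\varphi$. Since $g=\varphi+O(p)$, it is the solution constructed above. The first formula now follows from (\ref{grad}) and Lemma \ref{curve} v).

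For the second one, take $u=\varphi+\varepsilon w$. Expand the eigenvalue as $\nu+\varepsilon^2\nu^{(2)}+\cdots$, and a constant multiple of the eigenfunction as $\psi_p+\varepsilon\chi^{(1)}+\varepsilon^2\chi^{(2)}+\cdots$. Then $T(p)\chi^{(1)}=w\psi_p$ and $T(p)\chi^{(2)}=w\chi^{(1)}+\nu^{(2)}\psi_p$. Outside a discrete set we have $\dim\ker T(p)=1$, so $\chi^{(1)}$ may be used in (\ref{G}). It remains to pair the last equation with $\psi_p$.
\end{proof}

Next we combine the $\nu(\lambda;\cdot)$ into a quantity at the level of $H^s$.

\begin{prop}\label{energy}
There are $s'\in[\sigma,s)$, $C_s>0$, $K\in\mathbb N$ and real numbers $c_1,\dots,c_{K+1}$ such that, for $u\in\mathcal B\cap H^s$,
$$
\mathcal E_s(u):=-\int_{\lambda_0}^\infty\lambda^{2s}\sum_{m=1}^{K+1}c_m\,\nu(m\lambda;u)\,d\lambda=\frac{C_s}2\|u\|_s^2+\mathcal P(u)+\mathcal R(u).
$$
Here $\mathcal P$ is a compact quadratic form on $H^s_0$, and $\mathcal R$ is analytic on the open subset $\mathcal B\cap H^{s'}$ of $H_0^{s'}$. The integral converges locally uniformly for complex $u\in H^s$ near $\mathcal B\cap H^s$.
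\end{prop}

\begin{proof}
Choose $s'\in[\sigma,s)$ with $s'>s-\theta/4$, and let $\gamma=s'-\sigma$. Take an integer $j_0\ge3$ with $(j_0+2)\theta/2>2s+1$, and an integer $K>2s$ with $K\ge j_0+2\gamma$. We define the $c_m$ by the partial fraction decomposition
$$
\frac{\omega^K}{\prod_{m=1}^{K+1}(m\lambda+\omega)}=\sum_{m=1}^{K+1}\frac{c_m}{m\lambda+\omega}.
$$
By homogeneity they do not depend on $\lambda$. Expanding at $\omega=0$ we see that
\begin{equation}\label{moments}
\sum_mc_m\,m^{-n}=0,\qquad 1\le n\le K .
\end{equation}

Since $\nu_2=-\sum_\xi r(\xi)|\hat u(\xi)|^2$, the quadratic part of $\mathcal E_s$ is
$$
\sum_{\xi\ne0}|\hat u(\xi)|^2\,\beta(\xi)\int_{\lambda_0}^\infty\frac{\lambda^{2s}\,\omega(\xi)^K\,d\lambda}{\prod_m(m\lambda+\omega(\xi))}.
$$
The coefficient of $|\hat u(\xi)|^2$ decays exponentially as $\xi\to-\infty$. As $\xi\to+\infty$ it is asymptotic to $C_s\xi^{2s}$, where $C_s=\int_0^\infty t^{2s}\prod_m(mt+1)^{-1}dt$ is finite because $-1<2s<K$. As $|\hat u|$ is even, we obtain the terms $\frac12C_s\|u\|_s^2+\mathcal P(u)$. By (\ref{series}), the terms with $j\ge j_0$ contribute an analytic function on $\mathcal B$.

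It remains to treat $3\le j<j_0$. Equation (\ref{fix}) gives the recursion
$$
g_1=u,\qquad g_j=uRg_{j-1}+\sum_{n=2}^{j-1}\nu_nRg_{j-n},\qquad\nu_j=-\la1,uRg_{j-1}\ra .
$$
So $\nu_j$ is a finite linear combination of sums of the form
\begin{equation}\label{term}
\sum\ \prod_{n=1}^j\hat u(\xi_n)\prod_{n=1}^{j-1}\beta(\eta_n)\cdot\pi(\lambda),\qquad \pi(\lambda)=\prod_{n=1}^{j-1}\frac1{\lambda+\omega(\eta_n)} .
\end{equation}
Each sum runs over a subset of $\{\xi_1+\dots+\xi_j=0\}$ which does not depend on $\lambda$, and each $\eta_n$ is a nonzero sum of some of the $\xi$'s. By (\ref{three}) and induction, the sum of the moduli in (\ref{term}) is at most $C\lambda^{-5\theta/2}\|u\|_\sigma^j$.

Let $\Xi=1+\max|\xi_n|$, so that $0<\omega(\eta_n)\le C\Xi$. We claim that
$$
\Big|\sum_mc_m\pi(m\lambda)\Big|\le C\min\{1,\Xi/\lambda\}^{K+2-j}\,\pi(\lambda)\le C(\Xi/\lambda)^{2\gamma}\pi(\lambda).
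$$
For $\lambda\le C\Xi$ this follows from $\pi(m\lambda)\le\pi(\lambda)$. For larger $\lambda$, expand $\pi(\lambda)=\lambda^{1-j}\prod(1+\omega(\eta_n)/\lambda)^{-1}$ up to the power $\lambda^{-K}$ and use (\ref{moments}). Now, since the $\xi_n$ add up to zero, we have $\Xi^2\le C\prod(1+|\xi_n|)$. Applying the bound for (\ref{term}) to the coefficients $(1+|\xi|)^\gamma|\hat u(\xi)|$, we conclude that
$$
\lambda^{2s}\Big|\sum_mc_m\nu_j(m\lambda;u)\Big|\le C\lambda^{2s-2\gamma-5\theta/2}\|u\|_{s'}^j .
$$
The exponent equals $2(s-s')-\theta/2-1<-1$. Hence these terms contribute continuous polynomials on $H_0^{s'}$.
\end{proof}

\section{Orbital Stability for the ILW equation}

We begin with the notion of stability and with the Cauchy theory. The distance $d_s$ is the one in (\ref{dist}).

\begin{defi}
The wave $\varphi$ is orbitally stable in $H^s(\T_\ell)$ if, for every $\varepsilon>0$, there is $\eta>0$ such that each smooth $\ell$-periodic solution of (\ref{ILW}) with $d_s(u(0))<\eta$ satisfies $d_s(u(t))<\varepsilon$ for all $t\in\R$. Otherwise it is orbitally unstable.
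\end{defi}

\begin{teo}\label{cauchy}
Smooth real data on $\T_\ell$ generate unique global smooth solutions of (\ref{ILW}). For $s>-1/2$ and $T>0$, the data-solution map extends continuously from $H^s$ to $C([-T,T];H^s)$.
\end{teo}

\begin{proof}
See \cite{ABFS} for $s>3/2$, \cite{MV} for $s\ge1/2$, \cite{CLOP} for $s\ge0$, and Gassot and Laurens \cite{GL} for $s>-1/2$.
\end{proof}

The main theorem of the paper is the following.

\begin{teo}\label{main}
Let $\delta>0$, let $\varphi$ be any nonconstant $L$-periodic traveling wave of (\ref{ILW}), and let $N\in\mathbb N$ and $s>-1/2$. There are $\varepsilon_0,C>0$ such that, for every real $u_0\in H^s(\T_{NL})$ with $d_s(u_0)<\varepsilon_0$, the solution with $u(0)=u_0$ satisfies
$$
\sup_{t\in\R}d_s(u(t))\le C\,d_s(u_0).
$$
In particular, $\varphi$ is orbitally stable in $H^s(\T_{NL})$.
\end{teo}

\begin{proof}
By Theorem \ref{class} and the symmetries, we may take $L$ to be the minimal period and $\varphi=\varphi_{L,b}$. By Theorem \ref{cauchy} it suffices to consider smooth data. The mean $\hat u(0)$ is conserved, and $d_s(u)^2=\hat u(0)^2+d_s(u-\hat u(0))^2$. So a Galilean transformation reduces the problem to solutions with mean zero.

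Suppose that the statement fails. Then there are such solutions $u_n$ with $0<\varepsilon_n:=d_s(u_n(0))\le n^{-2}$ and $\sup_td_s(u_n(t))>n\varepsilon_n$. Let $t_n$ be a time of least modulus at which $d_s(u_n(t_n))=r_n:=n\varepsilon_n$. For large $n$ the solution stays in $\mathcal B$ between the times $0$ and $t_n$. Suitable translates of $u_n(0)$ and of $u_n(t_n)$ have the form
$$
\varphi+\varepsilon_nv_n\quad\text{and}\quad\varphi+r_nw_n,\qquad\|v_n\|_s=\|w_n\|_s=1,
$$
where $w_n$ is orthogonal to $\varphi'$ in $H^s$ because the translation minimizes the distance. Along a subsequence, $w_n\to w$ weakly in $H^s_0$ and strongly in $H^{s'}_0$.

Let $F$ be $\mathcal E_s$ or one of the $\nu(\lambda;\cdot)$, $\lambda\ge\lambda_0$. We enlarge $\lambda_0$, if necessary, so that Proposition \ref{hess} applies to all these $\lambda$. The functional $F$ is analytic near $\varphi$ in $H^s_0$, translation invariant and conserved. By Proposition \ref{hess}, $F'(\varphi)=\gamma_F\la\varphi,\cdot\ra$ for some real $\gamma_F$. Expanding the identity $F(\varphi+r_nw_n)=F(\varphi+\varepsilon_nv_n)$ and dividing by $r_n^2$, we obtain
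\begin{equation}\label{key}
\tfrac12F''(\varphi)[w_n,w_n]=\gamma_F\,\alpha_n+o(1),\qquad \alpha_n=r_n^{-2}\la\varphi,\varepsilon_nv_n-r_nw_n\ra .
\end{equation}
The number $\alpha_n$ is the same for every $F$.

Take first $F=\nu(\lambda;\cdot)$. This functional is analytic on $\mathcal B$ and $\gamma_F\neq0$, so $\alpha_n$ converges to some $\alpha$. Consequently $\la\varphi,w_n\ra=n^{-1}\la\varphi,v_n\ra-r_n\alpha_n\to0$, that is, $\la\varphi,w\ra=0$. Passing to the limit in (\ref{key}) and using Proposition \ref{hess}, we find
$$
G_w(p)=\alpha\,a_1(p)
$$
for small $p>0$ outside a discrete set, and hence on all of $Y$. Since $a_1$ is entire, Theorem \ref{nondeg} gives $w\in\R\varphi'$. But $w$ is orthogonal to $\varphi'$ in $H^s$. Thus $w=0$, and then $\alpha=0$.

Finally, take $F=\mathcal E_s$. The right-hand side of (\ref{key}) tends to zero. Since $w=0$, Proposition \ref{energy} shows that the left-hand side tends to $C_s/2>0$. This contradiction proves the theorem.
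\end{proof}

\begin{obs}
The constants $\varepsilon_0$ and $C$ depend on $N$. We make no claim on the nonlinear stability under localized perturbations on the line. For the KdV equation that problem is studied in \cite{BdR}.
\end{obs}

Next we show that the range of $s$ cannot be enlarged.

\begin{teo}\label{unst}
Let $s\le-1/2$, and let $\varphi$ be any smooth real function on $\T_\ell$. For every $\varepsilon>0$ there are a smooth solution $u$ of (\ref{ILW}) and a time $t\in(0,\varepsilon)$ such that
$$
\|u(0)-\varphi\|_s<\varepsilon,\qquad\|u(t)\|_s>1/\varepsilon .
$$
In particular, every periodic traveling wave is orbitally unstable in $H^s(\T_\ell)$.
\end{teo}

The mechanism is the familiar transfer from high to low frequencies in a modulated wave packet (see, for instance, \cite{Ca} for the KdV equation). By Galilean invariance we assume that $\varphi$ has mean zero.

\begin{lema}\label{packet}
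Let $a$ be a real trigonometric polynomial on $\T_\ell$. For large $k\in\Lambda$, $k>0$, let $u_k$ be the solution with $u_k(0)=\varphi+2\sqrt k\,a(x)\cos(kx)$. Then, for fixed $\tau>0$, the Fourier coefficients of $u_k(\tau/k)$ converge as $k\to\infty$ to those of $\varphi+a^2-a^2(\cdot+2\tau)$.
\end{lema}

\begin{proof}
We write $u=u_k$ and consider $0\le t\le\tau/k$. The conservation of the $L^2$ norm gives $\|u\|^2=O(k)$. By (\ref{ILW}), each fixed Fourier coefficient of $u$ has time derivative $O(k)$, and so it is $O(1)$. Let $\Pi$ be the projection onto the frequencies $\xi\ge0$. Put $f=\Pi u$, so that $u=f+\bar f$, and
$$
X(u)=(D-k)f-\Pi(uf)=(L_u-k)f,
$$
where $L_u=D-\Pi u$ is the Lax operator of the BO equation $u_t=\partial_x(|D|u-u^2)$. That equation conserves $\la f,L_u^jf\ra$ for $j=0,1,2$ (see \cite{GK}, \cite{KLV}), and hence it conserves $\|X\|^2$. Translations preserve $\|X\|^2$ as well. Moreover, $\partial_x\M=\partial_x|D|-\delta^{-1}\partial_x+\mathcal A$, where $\mathcal A$ has an exponentially decaying symbol. With $h=\mathcal Au$ we have $\|h\|_1=O(\sqrt k)$, and therefore
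$$
\Big|\frac d{dt}\|X\|^2\Big|\le2\|X\|\,\big\|(D-k)\Pi h-\Pi(hf+u\Pi h)\big\|\le Ck^{3/2}\|X\| .
$$
Initially $f=\Pi\varphi+\sqrt k\,ae^{ikx}$, so that $\|X\|=O(k)$. By the last inequality this bound persists.

Let $g$ be a fixed real trigonometric polynomial. The quantities $\la g,f^2\ra$, $\la g,f^3\ra$, $\la g,fDf\ra$ and $\|(1-\Pi)(gf)\|_{L^\infty}$ involve only finitely many Fourier coefficients of $u$, so they are $O(1)$. Since $u^3=3u|f|^2+2\Re f^3$, it follows that
\begin{align*}
\big\la g,\,u|D|u-\tfrac23u^3-ku^2\big\ra&=2\Re\la gf,(D-k-u)f\ra+O(k)\\
&=2\Re\la gf,X\ra+O(k)=O(k^{3/2}).
\end{align*}
The operator $[g,\partial_x\M]+2g'|D|$ is bounded on $L^2$. So (\ref{ILW}) and the last estimate, applied to $g'$, give
$$
\frac d{dt}\la g,u^2\ra=-2\big\la g',u|D|u-\tfrac23u^3\big\ra+O(k)=-2k\la g',u^2\ra+O(k^{3/2}).
$$
In the variable $t'=kt$, the Fourier coefficients of $m=u^2/k$ and of $u$ thus satisfy
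$$
\frac d{dt'}\hat m(\xi)=2i\xi\,\hat m(\xi)+O(k^{-1/2}),\qquad \frac d{dt'}\hat u(\xi)=-i\xi\,\hat m(\xi)+O(k^{-1}).
$$
At $t'=0$ they converge to the coefficients of $2a^2$ and of $\varphi$, respectively. Integration in $t'$ finishes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{unst}.} Take $\tau=\ell/4$ in Lemma \ref{packet}. By Fatou's lemma,
$$
\liminf_{k\to\infty}\|u_k(\tau/k)\|_s\ge\|a^2-a^2(\cdot+\ell/2)\|_s-\|\varphi\|_s .
$$
If $s<-1/2$, then $\|u_k(0)-\varphi\|_s\to0$ for every $a$, and it is enough to let $a$ be a large multiple of $1+\cos(2\pi x/\ell)$. If $s=-1/2$, then $\|u_k(0)-\varphi\|_s\to\sqrt2\,\|a\|$. In this case we choose
$$
a=\frac\varepsilon{2\sqrt{2n+1}}\sum_{|j|\le n}e^{2\pi ijx/\ell}.
$$
Then $\|a\|=\varepsilon/2$, while the Fourier coefficients of $a^2$ with index $|j|\le n$ are at least $\varepsilon^2/8$. Hence $\|a^2-a^2(\cdot+\ell/2)\|_{-1/2}\geq C^{-1}\varepsilon^2\sqrt{\log n}$. We take first $n$ and then $k$ large. \hfill$\square$

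\section{Linear Stability for the ILW equation}

Because the bound in Theorem \ref{main} is linear in the initial distance, it passes to the linearized equation.

\begin{teo}\label{linear}
Let $\varphi$ be any nonconstant $L$-periodic traveling wave of (\ref{ILW}), and let $N\in\mathbb N$. There is $C>0$ such that every smooth real $NL$-periodic solution of (\ref{lin}) satisfies
\begin{equation}\label{linb}
\sup_{t\in\R}\ \inf_{\alpha\in\R}\|v(t)-\alpha\varphi'\|\le C\|v(0)\| .
\end{equation}
Moreover, $\varphi$ is spectrally stable in $L^2(\T_{NL})$ and in $L^2(\R)$.
\end{teo}

\begin{proof}
In the moving frame, write the solution of (\ref{ILW}) with datum $\varphi+\varepsilon v(0)$ as $\varphi+\varepsilon v+e$. Then $e(0)=0$ and
$$
e_t=\partial_x(\M+c)e-2\big((\varphi+\varepsilon v)e\big)_x-(e^2)_x-\varepsilon^2(v^2)_x .
$$
Pairing with $e$ and using Gronwall's inequality, we get $\|e(t)\|=O(\varepsilon^2)$ for each fixed $t$. Theorem \ref{main} with $s=0$ provides $r_\varepsilon$ such that
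$$
\|\varphi+\varepsilon v(t)-\varphi(\cdot+r_\varepsilon)\|\le C\varepsilon\|v(0)\|+O(\varepsilon^2).
$$
Necessarily $r_\varepsilon=O(\varepsilon)$ modulo the minimal period. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ we obtain (\ref{linb}).

Suppose that $\partial_x\mathcal Lf=\lambda f$ on $\T_{NL}$, with $f\ne0$ and $\Re\lambda\neq0$. Then $f$ is smooth, and $f\notin\C\varphi'$ because $\mathcal L\varphi'=0$. The real and imaginary parts of $e^{\lambda t}f$ contradict (\ref{linb}). So there are no such eigenvalues.

Now consider the Bloch operators $A_\eta=e^{-i\eta x}\partial_x\mathcal Le^{i\eta x}:H^2(\T_L)\to L^2(\T_L)$, $0\le\eta\le2\pi/L$. They depend continuously on $\eta$, and $A_\eta-\lambda$ is Fredholm of index zero. Their eigenvalues satisfy $|\Re\lambda|\le\|\varphi'\|_{L^\infty}$. Hence their spectra consist of isolated eigenvalues, which persist under small changes of $\eta$. The same description of the spectrum holds on $\T_{NL}$, and this proves the spectral stability there.

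If $\eta L/(2\pi)$ is rational, an eigenfunction of $A_\eta$ gives an eigenfunction of $\partial_x\mathcal L$ on some $\T_{NL}$, so the eigenvalue is imaginary. By persistence this holds for all $\eta$. Thus, for $\Re\lambda\ne0$, the inverses $(A_\eta-\lambda)^{-1}$ exist and are bounded uniformly in $\eta$. By the Bloch decomposition, $\partial_x\mathcal L-\lambda$ is invertible on $L^2(\R)$.
\end{proof}

\end{document}
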